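# Successive minimum spanning trees: a proof of the Janson–Sorkin conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of $K_n$ independent uniform weights and repeatedly remove a minimum spanning tree. Janson and Sorkin showed that the weight of the $k$th tree converges to a constant $\gamma_k=2k+O(\sqrt k)$. They conjectured that $\gamma_k=2k-1+o(1)$, and that the giant components of the associated Kruskal forests approach a travelling wave. We prove both conjectures with exponential rates. In particular, $\gamma_k=2k-1+e^{-\Theta(k)}$, and $2k-1<\gamma_k<2k$ for every $k$. The same constants govern all robust, dense, asymptotically regular graphs.

## 1. Introduction

Give the edges of $K_n$ independent uniform $[0,1]$ weights. Let $T_1$ be the minimum spanning tree, and let $T_k$ be the minimum spanning tree after the edges of $T_1,\dots,T_{k-1}$ are deleted. Let $F_k(t)$ be the forest of edges of $T_k$ of weight at most $t/n$. Limits in $n$ are always taken with $k$ fixed.

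### Previous results

Frieze [2] proved that the weight $w(T_1)$ converges in probability to $\zeta(3)$. Janson and Sorkin [5] proved that $w(T_k)$ converges in probability to a constant $\gamma_k$. They also proved that the fraction of vertices in the largest component of $F_k(t)$ converges to a function $\rho_k(t)$, which is positive exactly when $t$ exceeds a threshold $\sigma_k$. With $\Gamma_k=\gamma_1+\dots+\gamma_k$, they obtained
$$k^2\le\Gamma_k\le k^2+k,\qquad |\gamma_k-2k|<2\sqrt k,\qquad \sigma_k\ge\sigma_{k-1}+1 .$$
To my knowledge, these are the best asymptotic bounds proved so far.

They conjectured that
$$\gamma_k=2k-1+o(1)\qquad\text{and}\qquad \rho_k(2k+x)\to\rho_\infty(x)\ \text{ uniformly in }x,$$
for some continuous nondecreasing $\rho_\infty:\mathbb R\to[0,1)$ (Conjectures 1.4–1.6 in the arXiv version of [5]). They further conjectured that $2k-1\le\gamma_k\le 2k$, that $\Gamma_k-k^2$ is bounded, and that $\sigma_k-\sigma_{k-1}\to2$.

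### New results

We prove all of these statements. Let $\lambda\in(0.796,0.797)$ be the positive root of $\lambda=1-e^{-2\lambda}$.

**Theorem 1.** There are constants $c,\theta\in(0,1)$, $C<\infty$, $\sigma_\infty\in\mathbb R$ and a distribution function $\rho_\infty$ such that the following hold for all $k\ge1$.

(a) $c^k\le\gamma_k-(2k-1)\le C\theta^k$.

(b) $\Gamma_k-k^2$ increases to a limit that is at most $(\pi^2-3)/(12\lambda^2)<0.91$. In particular, $2k-1<\gamma_k<2k$.

(c) $\sup_x|\rho_k(2k+x)-\rho_\infty(x)|\le C\theta^k$. The function $\rho_\infty$ is $2$-Lipschitz, takes values in $[0,1)$, and vanishes exactly on $(-\infty,\sigma_\infty]$.

(d) $\sigma_k-2k$ is nonincreasing, and $0\le\sigma_k-2k-\sigma_\infty\le C\theta^k$.

Proposition 9 characterises $\rho_\infty$ as the only travelling wave of the underlying recursion, up to translation.

Any $k$ edge-disjoint spanning trees weigh at least as much as the cheapest $k(n-1)$ edges, which is asymptotically $k^2$. So by (b), greedy selection is within an additive $0.91$ of the optimal packing studied in [3, 7], for every $k$.

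Following Hladký and Viswanathan [4], call an $n$-vertex graph *$\alpha$-robust* if at least $\alpha|U|(n-|U|)$ edges leave every vertex set $U$.

**Theorem 2.** Fix $\alpha,d>0$. Let $H_n$ be $\alpha$-robust graphs on $n$ vertices with $\frac1n\sum_v|\deg(v)/n-d|\to0$, and give their edges independent uniform $[0,1]$ weights. Then, for each fixed $k$, the $k$th successive minimum spanning tree exists with probability tending to $1$, and its weight converges in probability to $\gamma_k/d$.

### Method

As in [4], Kruskal's algorithm shows that the limiting weight of a minimum spanning tree is an integral of the component density $\Upsilon(W)$, and $\Upsilon$ can be studied as a functional of an arbitrary, nonregular kernel $W$.

We give a variational formula for $\Upsilon$ and apply it to the kernels of [5]. It shows that the recursion $\rho_{k-1}\mapsto\rho_k$ preserves the pointwise order of the primitives $\int_{-\infty}^t\rho^2$. After centring, these primitives increase with $k$. An explicit barrier bounds them, and the recursion contracts them in a weighted norm.

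Comparing primitives is a familiar device for scalar conservation laws, and weighted norms for travelling waves go back to Sattinger [6]. The barrier uses the fact that a forest's size limits its largest component, which also underlies the upper bounds in [5].

## 2. A variational formula for the component density

A *kernel* is a bounded, measurable, symmetric function $W\ge0$ on the square of a standard probability space $(\Omega,\mu)$. Write $Wh(x)=\int W(x,y)h(y)\,d\mu(y)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$.

In the branching process $\mathfrak X_W$, the root has a type drawn from $\mu$. The children of a particle of type $x$ form a Poisson process with intensity $W(x,y)\,d\mu(y)$. Let $f(x)$ be the survival probability starting from type $x$. By Poisson thinning, $f$ increases with $W$. Bollobás, Janson and Riordan [1, Theorem 6.1] proved that
$$f=1-e^{-Wf},\qquad\text{and}\qquad \int f\,d\mu=0\iff\|W\|_{L^2\to L^2}\le1. \tag{1}$$

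As in [4], put $\Upsilon(W)=\sum_{j\ge1}\mathbb P(|\mathfrak X_W|=j)/j$. Clearly
$$0\le\Upsilon(W)\le1-\int f\,d\mu. \tag{2}$$

Let $\psi(s)=s+(1-s)\log(1-s)$ on $[0,1]$. Then $\psi'(s)=-\log(1-s)$ and $2\psi(s)\ge s^2$.

**Lemma 3.** For every kernel $W$,
$$\|W\|_1-2+2\Upsilon(W)=\max_{h:\Omega\to[0,1]}\Big\{\langle h,Wh\rangle-2\int\psi(h)\,d\mu\Big\},$$
and the maximum over measurable $h$ is attained at $h=f$.

*Proof.* Let $\Omega_0=\{f=0\}$ and $\Omega_+=\{f>0\}$. Since $Wf=0$ on $\Omega_0$, the kernel vanishes almost everywhere on $\Omega_0\times\Omega_+$. The functional therefore splits into a part on $\Omega_0$ and a part on $\Omega_+$.

The process with kernel $W1_{\Omega_0\times\Omega_0}$ dies out, so this kernel has norm at most $1$ by (1). Since $2\psi(h)\ge h^2$, the part on $\Omega_0$ is at most $0$, with equality at $h=f$.

On $\Omega_+$ use, as in the Schur test,
$$2h(x)h(y)\le h(x)^2\frac{f(y)}{f(x)}+h(y)^2\frac{f(x)}{f(y)}.$$
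This bounds the part on $\Omega_+$ by $\int_{\Omega_+}(h^2q(f)-2\psi(h))\,d\mu$, where $q(s)=-\log(1-s)/s$, with equality at $h=f$. The derivative of $s\mapsto s^2q(f)-2\psi(s)$ is $2s(q(f)-q(s))$, and $q$ is increasing. So $h=f$ is a maximiser.

To evaluate the maximum, let
$$c_j=\frac1{j!}\sum_{\tau}\int\prod_{ab\in E(\tau)}W(x_a,x_b)\prod_{a=1}^je^{-(W1)(x_a)}\,d\mu^{\otimes j},$$
where $\tau$ runs over the trees on $\{1,\dots,j\}$. Let $p_j(x)$ be the probability that the process started from $x$ has exactly $j$ particles. By the Poisson offspring law, $p_j(x)$ is given by the same expression, with $x_1=x$ fixed and $(j-1)!$ in place of $j!$. Thus $\int p_j\,d\mu=jc_j$.

Cutting a tree at an oriented edge gives an ordered pair of rooted trees, so $2(j-1)c_j=\sum_{i+l=j}\langle p_i,Wp_l\rangle$. Since $\sum_jp_j=1-f$,
$$\Upsilon(W)=\sum_jc_j=\int(1-f)\,d\mu-\tfrac12\langle1-f,W(1-f)\rangle.$$
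Finally, $\psi(f)=f-(1-f)Wf$ by (1). Hence both sides of the claimed identity equal $2\langle1,Wf\rangle-\langle f,Wf\rangle-2\int f\,d\mu$. ∎

*Remark.* Constant test functions give $\Upsilon(sW)\ge\Upsilon(s\cdot\mathbf 1)$ whenever $\|W\|_1=1$. Integrating over $s$ proves, as a by-product, the inequality $\int_0^\infty\Upsilon(sW)\,ds\ge\zeta(3)$ conjectured in [4].

## 3. The recursion

Let $\mathcal P$ be the set of right-continuous probability distribution functions $\rho$ on $\mathbb R$ that vanish on some half-line $(-\infty,a)$. For $\rho\in\mathcal P$ and $t\in\mathbb R$, consider the kernel
$$K_t(x,y)=(t-\max(x,y))_+\quad\text{on }([a,\infty),d\rho).$$
Let $f=f_t$ be its survival function, and define
$$(\Phi\rho)(t)=\int f_t\,d\rho,\qquad A_\rho(t)=\int_{-\infty}^t\rho(x)^2\,dx .$$
The map $\Phi$ commutes with translations.

The only result we need from Janson and Sorkin [5, Theorems 1.1 and 2.1 and their proofs] is their description of the limits:
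$$\rho_0=1_{[0,\infty)},\qquad\rho_k=\Phi\rho_{k-1},\qquad\gamma_k=\frac12\int_0^\infty t\,\big(\rho_{k-1}(t)^2-\rho_k(t)^2\big)\,dt. \tag{3}$$
Here the type of a vertex is the time at which it joins the giant component of $F_{k-1}$.

For bounded $h$, put $m_h(s)=\int_{(-\infty,s]}h\,d\rho$. Since $K_t(x,y)=\int_{-\infty}^t1_{x\le s}1_{y\le s}\,ds$, we have
$$\langle h,K_th\rangle=\int_{-\infty}^tm_h(s)^2\,ds,\qquad\|K_t\|_1=A_\rho(t).$$
Write $m=m_f$ and $u=K_tf$. Then
$$u(x)=\int_{\min(x,t)}^tm(s)\,ds,\qquad f=1-e^{-u}. \tag{4}$$
We use (4) to extend $u$ and $f$ to $\mathbb R$. Both are continuous and nonincreasing, are constant on $(-\infty,a]$, and vanish on $[t,\infty)$. Also $m\le\rho$ and $m\le m(t)=\Phi\rho(t)$. In particular, $\Phi\rho\le\rho$. Put $f^*=\sup f$.

**Lemma 4.** Let $\rho\in\mathcal P$ vanish on $(-\infty,a)$.

(i) We have $A_\rho(t)-A_{\Phi\rho}(t)=2-2\Upsilon(K_t)$, and
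$$A_{\Phi\rho}(t)=\max_{0\le h\le1}\Big\{\int_{-\infty}^tm_h^2\,ds-2\int\psi(h)\,d\rho\Big\}, \tag{5}$$
with the maximum attained at $h=f_t$. Moreover,
$$2\,\Phi\rho(t)\le A_\rho(t)-A_{\Phi\rho}(t)\le2. \tag{6}$$

(ii) $\Phi\rho$ belongs to $\mathcal P$ and is $2$-Lipschitz.

(iii) If $\sigma=\inf\{t:\Phi\rho(t)>0\}$, then $\Phi\rho(t)\ge(t-\sigma)/(t-a)^2$ for $t>\sigma$.

*Proof.* (i) Let $N(t)$ be the right side of (5). By Lemma 3, it is attained at $f_t$ and equals $A_\rho(t)-2+2\Upsilon(K_t)$. For $t<t'$, test the problem at $t'$ with $f_t$ and the problem at $t$ with $f_{t'}$. This gives
$$(t'-t)\,\Phi\rho(t)^2\le N(t')-N(t)\le(t'-t)\,\Phi\rho(t')^2.$$
So $\Phi\rho$ is nondecreasing. Since $N$ and $\Phi\rho$ vanish up to $a$, Riemann sums give $N=A_{\Phi\rho}$. Now (6) follows from (2).

(ii) By (6), $A_{\Phi\rho}(t)/t\to1$ as $t\to\infty$, so $\Phi\rho(t)\to1$. It remains to prove the Lipschitz bound.

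Let $t'=t+\delta$ with $\delta>0$, and put $g=f_{t'}$ and $v=K_{t'}g$. Since $g\ge f$, formula (4) shows that $v-u$ is nonnegative and nonincreasing, and that $g-f\le v-u$.

Let $Q(z)=z/(1-e^{-z})=\frac z2+\frac z2\coth\frac z2$, with $Q(0)=1$. For $z\ge0$ we have $Q'(z)\ge\frac12$ and $1\le Q(z)\le1+z$. In the rest of this proof, integrals are with respect to $d\rho$. By symmetry of the kernels,
$$I:=\int fg\,(Q(v)-Q(u))=\langle f,v\rangle-\langle g,u\rangle=\langle f,(K_{t'}-K_t)g\rangle. \tag{7}$$
Hence $I\le\delta\int f\int g$. Chebyshev's integral inequality for nonnegative nonincreasing functions gives
$$I\ge\tfrac12\int fg(v-u)\ge\tfrac12\int f\int g\int(v-u).$$
If $\int f>0$, it follows that $\int g-\int f\le2\delta$.

If $\int f=0$, then $K_t$ has norm at most $1$. Since $v=-\log(1-g)\ge g+g^2/2$,
$$\int g^2+\tfrac12\int g^3\le\langle g,K_{t'}g\rangle\le\int g^2+\delta\Big(\int g\Big)^2 .$$
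Jensen's inequality now gives $\int g\le2\delta$.

(iii) Let $\sigma<t<t'=t+\delta$. On $[a,\infty)^2$ we have $K_{t'}-K_t\ge\frac{\delta}{t-a}K_t$. By (7) and $u\ge f$, it follows that $I\ge\frac\delta{t-a}\int fg$. On the other hand,
$$Q(v)-Q(u)\le v\le(t'-a)\,\Phi\rho(t').$$
Since $\int fg>0$, we obtain $\Phi\rho(t')\ge(t'-t)/(t'-a)^2$. Let $t\downarrow\sigma$. ∎

## 4. A comparison principle

Given $\rho\in\mathcal P$ and $t$, define
$$\omega(x)=\begin{cases}f(x)m(x)/\rho(x),&\rho(x)>0,\\ (f^*)^2,&\rho(x)=0.\end{cases}$$
The ratio $m(x)/\rho(x)$ is the $d\rho$-average of the nonincreasing function $f$ over $(-\infty,x]$. It is therefore nonincreasing and lies in $[f(x),f^*]$. Where $\rho(x)=0$, formula (4) gives $f(x)=f^*$.

So $\omega$ is nonincreasing and right-continuous, vanishes on $[t,\infty)$, and satisfies $f^2\le\omega\le(f^*)^2$. Consequently $\nu_{\rho,t}=-d\omega$ is a nonnegative measure on $(-\infty,t]$, with
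$$\nu_{\rho,t}(\mathbb R)=(f^*)^2,\qquad\nu_{\rho,t}((x,t])\ge f(x)^2\quad(x<t). \tag{8}$$

**Lemma 5.** Let $\rho^{(0)},\rho^{(1)}\in\mathcal P$ and $D=A_{\rho^{(1)}}-A_{\rho^{(0)}}$. For $s\in[0,1]$ put
$$\rho^{(s)}=\sqrt{(1-s)(\rho^{(0)})^2+s(\rho^{(1)})^2}.$$
Then
$$A_{\Phi\rho^{(1)}}(t)-A_{\Phi\rho^{(0)}}(t)=\int_0^1\!\!\int D\,d\nu_{\rho^{(s)},t}\,ds. \tag{9}$$
In particular, $A_{\rho^{(0)}}\le A_{\rho^{(1)}}$ implies $A_{\Phi\rho^{(0)}}\le A_{\Phi\rho^{(1)}}$.

*Proof.* Let $f,m,u$ belong to $(\rho,t)$, and let $\tilde\rho\in\mathcal P$. Use $f$ as a test function in (5) for $\tilde\rho$. Put $\tilde m(x)=\int_{(-\infty,x]}f\,d\tilde\rho$. Then $\tilde m^2\ge2m\tilde m-m^2$, and $\int_{-\infty}^tm\tilde m\,dx=\int fu\,d\tilde\rho$. Therefore
$$A_{\Phi\tilde\rho}(t)\ge2\int(fu-\psi(f))\,d\tilde\rho-\int_{-\infty}^tm^2\,dx,$$
with equality when $\tilde\rho=\rho$.

By (4), $fu-\psi(f)=u-f$. This function vanishes on $[t,\infty)$ and equals $\int_y^tfm\,dx$ at $y\le t$. Fubini's theorem gives
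$$A_{\Phi\tilde\rho}(t)-A_{\Phi\rho}(t)\ge2\int_{-\infty}^tfm\,(\tilde\rho-\rho)\,dx. \tag{10}$$
Exchanging the roles of $\rho$ and $\tilde\rho$, we also get $|A_{\Phi\tilde\rho}(t)-A_{\Phi\rho}(t)|\le2\int_{-\infty}^t|\tilde\rho-\rho|\,dx$.

The functions $\rho^{(s)}$ vanish on a common half-line, and $|\partial_s\rho^{(s)}(x)|\le\frac12\min(s,1-s)^{-1/2}$. Hence $G(s)=A_{\Phi\rho^{(s)}}(t)$ is absolutely continuous on $[0,1]$.

Suppose $G$ is differentiable at $s_0\in(0,1)$. Apply (10) with $\rho=\rho^{(s_0)}$ and $\tilde\rho=\rho^{(s)}$. Both sides are differentiable at $s=s_0$ and agree there, so their derivatives agree. Thus
$$G'(s_0)=\int_{-\infty}^t\omega\cdot\big((\rho^{(1)})^2-(\rho^{(0)})^2\big)\,dx=\int D\,d\nu_{\rho^{(s_0)},t}.$$
Points with $\rho^{(s_0)}(x)=0$ contribute nothing, because every $\rho^{(s)}$ vanishes there. The last equality is Fubini's theorem. Integrating over $s_0$ proves (9). ∎

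## 5. An explicit barrier

Write $z=e^{\lambda x+1}$, and set
$$\beta(x)=\frac z{1+z},\qquad B(x)=\int_{-\infty}^x\beta^2=\frac1\lambda\Big(\log(1+z)-\frac z{1+z}\Big).$$
The function $B(x)-x=\lambda^{-1}\big(\log(1+1/z)+1/(1+z)\big)$ decreases to $0$, and
$$0<B(x)-x_+=O(e^{-\lambda|x|}).$$
Substituting $y=\lambda x+1$ gives
$$\begin{aligned}\lambda^2\int_{\mathbb R}(B-x_+)\,dx&=\int_{\mathbb R}\log(1+e^{-|y|})\,dy-\int_{\mathbb R}\Big(\frac{e^y}{1+e^y}-1_{y>0}\Big)dy+\int_0^1(y-1)\,dy\\&=\frac{\pi^2}6-\frac12.\end{aligned} \tag{11}$$

We claim that
$$B(x+2)-B(x)\le2\beta(x)\qquad(x\in\mathbb R). \tag{12}$$
The function $H(x)=2\beta(x)-B(x+2)+B(x)$ tends to $0$ at both $\pm\infty$. Put $\Lambda=e^{2\lambda}>3$, so that $\lambda\Lambda=\Lambda-1$. Then
$$H'(x)=\frac{2\lambda z+z^2}{(1+z)^2}-\frac{\Lambda^2z^2}{(1+\Lambda z)^2}=\frac{z\,\big[2\lambda-(\Lambda-1)(\Lambda-3)z\big]}{(1+z)^2(1+\Lambda z)^2}.$$
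So $H$ first increases and then decreases, which proves (12).

Define the centred recursion $S$ and a class $\mathcal C$ by
$$S\rho(x)=\Phi\rho(x+2),\qquad\mathcal C=\{\rho\in\mathcal P:\ x_+\le A_\rho(x)\le B(x)\text{ for all }x\}.$$
The class $\mathcal C$ contains $\rho_0$ and is closed under the interpolation in Lemma 5.

**Lemma 6.** $S$ maps $\mathcal C$ into $\mathcal C$.

*Proof.* Let $\rho\in\mathcal C$. By (6), $A_{S\rho}(x)\ge A_\rho(x+2)-2\ge x$, and clearly $A_{S\rho}\ge0$. At any point where $A_{S\rho}(x)>B(x)$, inequalities (6) and (12) give
$$2S\rho(x)\le A_\rho(x+2)-A_{S\rho}(x)<B(x+2)-B(x)\le2\beta(x).$$
So the $C^1$ function $A_{S\rho}-B$ has negative derivative wherever it is positive. It is negative near $-\infty$, so it is never positive. ∎

Next we need estimates that are uniform over $\mathcal C$. Put $M(t)=\int_{-\infty}^t\sqrt{B(x+1)}\,dx$, which is finite. Fix $L>0$ with $M(2-L)<1$, and fix $R\ge2$ with $B(R-2)-(R-2)\le\frac1{10}$.

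**Lemma 7.** Let $\rho\in\mathcal C$ and $t\in\mathbb R$.

(i) $f^*\le1-e^{-M(t)}$, and $S\rho$ vanishes on $(-\infty,-L]$.

(ii) If $R\le x\le t$, then $u(x)\ge t-x-\frac1{10}$.

*Proof.* (i) We have $\rho(x)^2\le A_\rho(x+1)\le B(x+1)$ and $m\le f^*\rho$. So (4) gives $\sup u\le f^*M(t)$. This proves the first claim. It also gives $f^*\le f^*M(t)$, so $f^*=0$ whenever $M(t)<1$.

(ii) For $y\le t$ we have $f_t\ge f_y$, so $m(y)\ge\Phi\rho(y)\ge\Phi\rho(y)^2$. By (4) and Lemma 6,
$$u(x)\ge A_{S\rho}(t-2)-A_{S\rho}(x-2)\ge t-2-B(x-2)\ge t-x-\tfrac1{10}.\qquad∎$$

## 6. Contraction

Let $V(x)=e^{-(x-R)_+/4}$, and define a metric on $\mathcal C$ by
$$\operatorname{dist}(\rho,\tilde\rho)=\sup_x\frac{|A_\rho(x)-A_{\tilde\rho}(x)|}{V(x)}.$$
The diameter of $\mathcal C$ is at most $C_0=\sup_x(B(x)-x_+)/V(x)$. This is finite because $\lambda>1/4$.

**Lemma 8.** There is $\theta_0\in(0,1)$ such that $\operatorname{dist}(S\rho,S\tilde\rho)\le\theta_0\operatorname{dist}(\rho,\tilde\rho)$ for all $\rho,\tilde\rho\in\mathcal C$.

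*Proof.* Take $\theta_0=\max\{0.95,\,1-e^{-M(R+2)}\}$. By (9), it suffices to show that
$$\int V\,d\nu_{\rho,t}\le\theta_0V(t-2)\qquad(\rho\in\mathcal C,\ t\in\mathbb R).$$

If $t\le R+2$, then $V(t-2)=1$, and the claim follows from (8) and Lemma 7(i).

Now let $t>R+2$. Let $\xi$ be the maximum of two independent exponential variables of mean $1$. Then $\mathbb P(\xi<s)=(1-e^{-s_+})^2$ and $\mathbb Ee^{\xi/4}=\frac{32}{21}$. Put $Y=t-\frac1{10}-\xi$. For $R\le x<t$, formula (8) and Lemma 7(ii) give
$$\nu_{\rho,t}((-\infty,x])\le1-f(x)^2\le\mathbb P(Y\le x).$$
For $y\le t$ we have $V(y)=V(t)+\int_R^t1_{y\le x}|V'(x)|\,dx$. Since $\nu_{\rho,t}$ has mass at most $1$,
$$\int V\,d\nu_{\rho,t}\le\mathbb EV(Y)\le\mathbb Ee^{-(Y-R)/4}=\tfrac{32}{21}e^{-19/40}\,V(t-2)<0.95\,V(t-2).\qquad∎$$

## 7. Proof of Theorem 1

Put $r_k=S^k\rho_0$, so that $r_k(x)=\rho_k(2k+x)$, and write $A_k=A_{r_k}$. By Lemmas 6 and 7, every $r_k$ lies in $\mathcal C$ and vanishes on $(-\infty,-L]$. In particular, $A_1\ge x_+=A_0$. Lemma 5 and induction give
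$$x_+=A_0\le A_1\le A_2\le\dots\le B. \tag{13}$$

The pointwise limit $A_\infty$ is convex, vanishes on $(-\infty,-L]$, and lies between $x_+$ and $B$. Its right derivative is therefore a distribution function. Let $\rho_\infty$ be the square root of this derivative. Then $\rho_\infty\in\mathcal C$ and $A_{\rho_\infty}=A_\infty$.

By Lemma 8, $\operatorname{dist}(r_k,r_j)\le C_0\theta_0^k$ for $j\ge k$. Letting $j\to\infty$ gives
$$0\le A_\infty-A_k\le C_0\theta_0^k\,V\,1_{[-L,\infty)}. \tag{14}$$
So $r_k\to\rho_\infty$ in the metric, and Lemma 8 gives $S\rho_\infty=\rho_\infty$. We take $\theta=\theta_0^{1/3}$.

**Parts (a) and (b).** Let $\Upsilon_k(t)$ be $\Upsilon(K_t)$ for the type distribution $d\rho_{k-1}$. By Lemma 4(i),
$$\Upsilon_k(t)=1-\frac12\int_0^t(\rho_{k-1}^2-\rho_k^2)\,ds\qquad(t\ge0).$$
This function is nonincreasing, and it tends to $0$ by (2). So (3) and Tonelli's theorem give $\gamma_k=\int_0^\infty\Upsilon_k(t)\,dt$, the analogue of the formula in [4]. Summing over the first $k$ trees,
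$$\Gamma_k=\int_0^\infty\Big(k-\frac t2+\frac12A_k(t-2k)\Big)dt=k^2+\frac12\int_{\mathbb R}(A_k(x)-x_+)\,dx. \tag{15}$$
With $D_k=A_k-A_{k-1}\ge0$, it follows that
$$\gamma_k-(2k-1)=\frac12\int_{\mathbb R}D_k\,dx. \tag{16}$$
The upper bound in (a) now follows from (14).

For the lower bound, we show by induction that $D_k(x)\ge b^ke^{-x}$ for $x\ge R$, where $b=e^{-2}/2$. For $t\ge0$ we have $1-\rho_1(t)=e^{-t\rho_1(t)}\ge e^{-t}$. Since $D_1(x)\to0$ as $x\to\infty$,
$$D_1(x)=\int_{x+2}^\infty(1-\rho_1^2)\,dt\ge e^{-x-2}\qquad(x\ge0).$$
For $\rho\in\mathcal C$ and $x\ge R$, formula (8) and Lemma 7(ii) give
$$\nu_{\rho,x+2}((x,x+2])\ge(1-e^{-1.9})^2>\tfrac12.$$
By (9), $D_{k+1}(x)\ge\frac12\min_{[x,x+2]}D_k$, which completes the induction. So (16) is at least $\frac12e^{-R}b^k$, and (a) follows.

Part (b) follows from (a), (11), (13) and (15).

**Part (c).** Since $\rho_\infty=S\rho_\infty$, Lemmas 4(ii) and 7(i) show that $\rho_\infty$ is $2$-Lipschitz and less than $1$ everywhere.

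Fix $x$ and $k\ge1$, and let $\eta=|r_k(x)-\rho_\infty(x)|$. Both functions are nondecreasing and $2$-Lipschitz. So the one that is larger at $x$ exceeds the other by at least $\eta/2$ throughout $[x,x+\eta/4]$. Their squares differ there by at least $\eta^2/4$. Integrating and using (14) gives $\eta^3/16\le C_0\theta_0^k$, which is the required bound.

The zero set of $A_k$ is $(-\infty,s_k]$, where $s_k=\sigma_k-2k\ge-L$. By (13), $s_k$ is nonincreasing. Call its limit $\sigma_\infty$. The zero set of $A_\infty=\sup_kA_k$ is then $(-\infty,\sigma_\infty]$, and so is the zero set of $\rho_\infty$.

**Part (d).** Only the rate remains. Apply Lemma 4(iii) to $\rho_\infty$, with $a=\sigma_\infty$ and $\sigma=\sigma_\infty+2$. This gives
$$\rho_\infty(\sigma_\infty+\delta)\ge\frac{\delta}{(2+\delta)^2}\qquad(\delta\ge0).$$
Take $\delta=s_k-\sigma_\infty\le s_1-\sigma_\infty$. Since $r_k(s_k)=0$, part (c) gives $\delta=O(\theta^k)$. This completes the proof of Theorem 1. ∎

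The limit profile has the following intrinsic description.

**Proposition 9.** If $\rho\in\mathcal P$ and $\Phi\rho=\rho(\cdot-\ell)$ for some real $\ell$, then $\ell=2$ and $\rho$ is a translate of $\rho_\infty$.

*Proof.* By Lemma 4, $\rho$ is continuous and
$$2\rho(x)\le A_\rho(x+\ell)-A_\rho(x)\le2.$$
Letting $x\to\infty$ gives $\ell=2$. The first inequality then gives $\rho(x)\le\rho(x+2)^2$, so $1-\rho$ decays exponentially. Hence the nonincreasing function $A_\rho(x)-x$ has a finite limit. Translate $\rho$ so that this limit is $0$. Then $A_\rho\ge x_+$, and $A_\rho-B\to0$ at both $\pm\infty$.

Suppose $A_\rho-B$ has a positive maximum, and let $x$ be the largest point attaining it. Then $\rho(x)=\beta(x)$. But (12) gives
$$2\rho(x)\le A_\rho(x+2)-A_\rho(x)<B(x+2)-B(x)\le2\beta(x),$$
a contradiction. So $\rho$ is a fixed point of $S$ in $\mathcal C$, and Lemma 8 gives $\rho=\rho_\infty$. ∎

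## 8. Proof of Theorem 2

Identify graphs on $n$ vertices with their edge sets, and assume that all weights are distinct. Let $\mathcal R(G)$ be $G$ minus its minimum spanning forest. An edge lies in $\mathcal R(G)$ exactly when its ends are joined by a path of lighter edges. So $\mathcal R$ is monotone. Since $|\mathcal R(G)|$ is the cycle rank, adding an edge to $G$ adds at most one edge to $\mathcal R(G)$. Consequently,
$$|\mathcal R(G)\triangle\mathcal R(G')|\le|G\triangle G'|,\qquad |G|-|\mathcal R^k(G)|\ \text{ is nondecreasing in }G. \tag{17}$$

Let $G_p$ consist of the edges of $H_n$ of weight at most $p$, and put
$$Z(p)=k(n-1)-|G_p|+|\mathcal R^k(G_p)|\in[0,kn].$$
This is the number of edges that the first $k$ forests still lack at weight $p$. If $Z(1)=0$, then $T_1,\dots,T_k$ exist and
$$d\sum_{i\le k}w(T_i)=d\int_0^1Z(p)\,dp=\int_0^{dn}\frac{Z(t/(dn))}{n}\,dt. \tag{18}$$

**The integrand has a universal limit.** Fix $j\ge2$. Define $\mathcal R_j(G)$ by adding to $\mathcal R(G)$ every edge $e\in G$ whose ends both lie in components of order at least $j$ in the graph of edges lighter than $e$.

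In Kruskal's algorithm, a component of order at least $j$ is formed from two components of order less than $j$ at most $n/j$ times. So at most $n/j$ mergers join two components of order at least $j$, and $|\mathcal R_j(G)\setminus\mathcal R(G)|\le n/j$. By (17) and induction,
$$|\mathcal R_j^k(G)\triangle\mathcal R^k(G)|\le kn/j. \tag{19}$$
Whether an edge lies in $\mathcal R_j^k(G)$ depends only on its edge-ordered neighbourhood of radius $kj$.

Fix $t>0$ and let $p=t/(dn)$. All but $o(n)$ vertices of $H_n$ have degree $(d+o(1))n$. A bounded-depth exploration of $G_p$ from a uniform vertex meets an exceptional vertex or closes a cycle with probability $o(1)$. Hence the neighbourhoods of two independent uniform vertices converge to two independent Poisson$(t)$ Galton–Watson trees with uniformly ordered edges.

Degrees in $G_p$ have bounded moments. The second moment method therefore shows that $|G_p|/n$ and $|\mathcal R_j^k(G_p)|/n$ converge in probability to constants depending only on $t,j,k$. Letting $j\to\infty$ in (19), we see that $Z(t/(dn))/n$ converges in probability to a constant depending only on $t$ and $k$.

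**The tail is uniformly integrable.** Split $[0,p]$ into $k$ consecutive intervals of equal length. Let $G^{(i)}$ consist of the edges with weights in the $i$th interval. Each $G^{(i)}$ has the law of $G_{p/k}$.

Let $G'$ be the union of one maximal spanning forest from each $G^{(i)}$. By induction, $\mathcal R^i(G')$ contains no edge from the first $i$ intervals, because the edges of $G'$ in any one interval form a forest. Thus $\mathcal R^k(G')=\emptyset$. Writing $\operatorname{cc}$ for the number of components, (17) gives
$$Z(p)\le k(n-1)-|G'|=\sum_{i=1}^k\big(\operatorname{cc}(G^{(i)})-1\big).$$

At most one component has order greater than $n/2$. Robustness and Cayley's formula give, for $s_0(\alpha)\le s\le n$,
$$\begin{aligned}\mathbb E\operatorname{cc}(G_{s/n})-1&\le\sum_{1\le j\le n/2}\binom nj j^{j-2}\Big(\frac sn\Big)^{j-1}e^{-\alpha sj/2}\\&\le\frac ns\sum_{j\ge1}\big(es\,e^{-\alpha s/2}\big)^j\le2en\,e^{-\alpha s/2}.\end{aligned}$$
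Hence $\mathbb EZ(p)\le2ekn\,e^{-\alpha pn/(2k)}$ for $ks_0/n\le p\le1$. Taking $p=1$ shows that $Z(1)=0$ with probability tending to $1$.

This bound and dominated convergence show that (18) converges in probability to a constant depending only on $k$. The case $H_n=K_n$, $d=1$ identifies the constant as $\Gamma_k$. Subtracting the result for $k-1$ proves Theorem 2. ∎
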